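# Aspherical Weyl subarrangements of classical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which subarrangements of the Weyl arrangements of types $A$, $B$, $C$ and $D$ have aspherical complement. In type $A$, asphericity and freeness both amount to chordality of a graph. In the other types they differ, even among the MAT-free arrangements defined by root ideals. We prove that a Weyl subarrangement of classical type is aspherical if and only if all of its restrictions are free. Equivalently, it avoids seven kinds of minors, of rank three or four.

The main step is the asphericity of a family of arrangements that are in general neither simplicial nor of fiber type. As applications, we classify the aspherical ideal subarrangements of classical type, and we show that asphericity passes to restrictions in these types.

## 1. Introduction

### 1.1. Motivation

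An **arrangement** $\mathcal A$ is a finite set of linear hyperplanes in a complex vector space. It is **free** if its module $D(\mathcal A)$ of logarithmic derivations is free. It is **hereditarily free** if $\mathcal A$ and all of its restrictions are free. It is **aspherical**, or $K(\pi,1)$, if its complement $M(\mathcal A)$ has contractible universal cover. Weyl arrangements have all three properties [Del72, OT92, OT93]. For their subarrangements, type $A$ is well understood.

**Theorem 1.1** ([Sta72, Hat75, Ter86, ER94]). *The arrangement of a graph $G$ is free if and only if it is aspherical, if and only if $G$ is chordal.*

Tran, Tran and Tsujie [TTT23] refined this picture. They described the MAT-free graphic arrangements by vines, which generalize the ideals of the root poset of type $A$. They proposed passing to other root systems, where much less is known about subarrangements. We take up the topological side of that problem.

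The first examples to consider are the **ideal subarrangements** $\mathcal A_I$, where $I$ is a lower ideal of a root poset. They are MAT-free, hence free [ABCHT16]. Amend and Röhrle conjectured that they are all aspherical, and stated this as a theorem for the classical types [AR19, Theorem 1.4, Conjecture 1.5]. That statement was used in [AMR18] to conclude that asphericity does not pass to restrictions. However, it was recently shown that types $D$, $E$ and $F$ contain ideal subarrangements that are not aspherical [Res26, Theorem 5.4]. This leaves the following question.

**Question 1.2.** *Which subarrangements of a Weyl arrangement are aspherical? In particular, which ideal subarrangements are?*

### 1.2. Main result

We answer Question 1.2 for all classical types. A **minor** of $\mathcal A$ is a restriction of a localization of $\mathcal A$. Minors correspond to intervals of the intersection lattice.

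**Theorem 1.3.** *Let $\mathcal A$ be a subarrangement of a Weyl arrangement of type $A$, $B$, $C$ or $D$. The following are equivalent.*

1. *$\mathcal A$ is aspherical.*
2. *$\mathcal A$ is hereditarily free.*
3. *The characteristic polynomial of every minor of rank at most $4$ has only real roots.*
4. *No minor of $\mathcal A$ is the arrangement of one of the signed graphs (X1)–(X7) of Definition 2.4.*

Saito's conjecture that free arrangements are aspherical fails already in rank three [ER95]. Theorem 1.3 says that in the classical types a hereditary form of it holds, together with its converse.

We will decompose every arrangement satisfying (4) into chordal graphic arrangements and arrangements of the following kind. For $k\ge0$, $m\ge1$ and $\Lambda\subseteq[m]$, the **core** $\mathcal C(k,m,\Lambda)$ in $\mathbb C^{k+m}$ is defined by the forms
$$y_i-y_{i'},\qquad y_i\pm c_j,\qquad c_j\pm c_{j'},\qquad c_l\quad(l\in\Lambda),$$
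where $i\ne i'$ range over $[k]$ and $j\ne j'$ over $[m]$.

**Theorem 1.4.** *Every core is aspherical.*

For example, $\mathcal C(2,2,\varnothing)$ is the arrangement of type $D_4$ with one hyperplane removed. It is neither supersolvable nor simplicial [AMR18]. The cores with $\Lambda=\varnothing$ are ideal subarrangements. The argument in [AR19] does not establish their asphericity in general, because the map used there has degenerate fibers.

Our proof of Theorem 1.4 begins with Brieskorn's squaring map [Bri73]. We cover a fiber by aspherical open sets and apply a contractibility criterion of Haettel [Hae21, Hae22] to the nerve. Such nerves go back to Deligne and Falk [Del72, Fal95], and the criterion was applied to other arrangements by Goldman and Huang [GH25]. The new ingredient is a family of posets of planar patterns whose joins are controlled by the argument principle (§5). They are modeled on the lattice of cut curves used in [Hae21].

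### 1.3. Applications

In the classical types, asphericity depends only on the intersection lattice, implies freeness, and passes to restrictions (§7.1). We also list the aspherical ideal subarrangements of type $D_n$. Their proportion among all ideal subarrangements is at most $39/(3n-2)$ (§7.2). The exceptional types are not settled here.

## 2. Signed-graphic arrangements

### 2.1. Arrangements

We identify hyperplanes with their defining forms. A **flat** is an intersection of hyperplanes, and the smallest flat is the **center**. We write $\mathcal A_X$ for the localization at a flat or a point, and $\mathcal A^X$ for the restriction to a flat. Minors are considered up to linear isomorphism, after dividing by the center.

We use the following standard facts [OT92].

- The space $M(\mathcal A)$ has the homotopy type of a finite complex of dimension $\operatorname{rk}\mathcal A$. The meridians form a basis of its first homology.
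- If $B$ is a small ball about $x$, the inclusion $B\cap M(\mathcal A)\subseteq M(\mathcal A_x)$ is a homotopy equivalence. It factors through $M(\mathcal A)$. Hence localizations of aspherical arrangements are aspherical, and $\pi_1(B\cap M(\mathcal A))$ embeds in $\pi_1M(\mathcal A)$. We call its image a **local subgroup**.
- Localizations of free arrangements are free. The characteristic polynomial of a free arrangement has integer roots.

**Lemma 2.1** (Modular projection). *Let $p\colon V\to V'$ be a linear surjection and let $\mathcal B$ be an arrangement in $V$. Let $\mathcal B'$ consist of the images of the hyperplanes that contain $\ker p$. Suppose that $p$ maps every flat of $\mathcal B$ onto a flat of $\mathcal B'$.*

1. *The map $p\colon M(\mathcal B)\to M(\mathcal B')$ is a fiber bundle.*
2. *If $\mathcal B$ and $\mathcal B'$ are free, then $D(\mathcal B)\to\mathbb C[V]\otimes_{\mathbb C[V']}D(\mathcal B')$ is surjective.*

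*Proof.* The center of $\mathcal B$ maps onto that of $\mathcal B'$, so we may divide by the centers. Then $\ker p$ is a modular flat, and (1) is the modular fibration theorem [Ter86, Par00, FP02].

Suppose that (2) fails. Choose $x$ in the support of the cokernel with $\mathcal B_x$ minimal. Replace $\mathcal B,\mathcal B'$ by $\mathcal B_x,\mathcal B'_{p(x)}$ and divide by the centers. The hypotheses persist, and the support is now the origin. Let $n$ and $r$ be the ranks of $\mathcal B$ and $\mathcal B'$. Since the Euler derivation lifts, $r\ge2$. But a nonzero cokernel of an $r\times n$ matrix has codimension at most $n-r+1<n$. ∎

### 2.2. Signed graphs

A **signed graph** $\Sigma$ is a set of positive edges $x_u-x_v$, negative edges $x_u+x_v$ and loops $x_u$ on a finite vertex set. These forms define an arrangement $\mathcal A_\Sigma$. Every Weyl subarrangement of classical type arises in this way.

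An adjacent pair $uv$ is **single** or **double** according as it carries one edge or two. A **switching** changes the signs of some coordinates. A signed graph is **balanced** if it has no loops and some switching makes all its edges positive.

The following operations produce minors.

- Deleting vertices is a localization. So is keeping only the positive edges after a switching.
- **Contracting an edge** is a restriction. After switching the edge to be positive, its ends are identified, and a parallel edge becomes a loop.
- **Contracting a loop** at $u$ is a restriction. It deletes $u$ and puts a loop at each neighbor of $u$.

**Definition 2.2** (Simplicial vertex, closed set). Given two distinct elements at a vertex $w$, eliminating $x_w$ yields an edge or a loop. We say that $w$ **forces** this element. The vertex $w$ is **simplicial** if everything it forces belongs to $\Sigma$ (cf. [Zas01]). A connected vertex set $W$ is **closed** if contracting any spanning tree of $W$ yields a simplicial vertex.

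**Lemma 2.3** (Gluing). *The arrangement $\mathcal A_\Sigma$ is aspherical and free in each of the following cases.*

1. *A vertex $w$ is simplicial, and $\mathcal A_{\Sigma-w}$ is aspherical and free.*
2. *A set $W$ with neighborhood $Z$ is closed, and $\mathcal A_{\Sigma-W}$ and $\mathcal A_{\Sigma[W\cup Z]}$ are aspherical and free.*

*Proof.* Let $W$ be closed, and consider a set of equations from $\Sigma[W\cup Z]$. Contract a spanning forest of those of its edges that lie inside $W$. Eliminating the remaining variables of $W$ produces only elements forced by the contracted components. The forest extends to a spanning tree of $W$, so these elements lie in $\Sigma[Z]$. Thus Lemma 2.1 applies to $\mathbb C^{W\cup Z}\to\mathbb C^Z$.

The map $M(\mathcal A_\Sigma)\to M(\mathcal A_{\Sigma-W})$ is a pullback of the resulting bundle. In case (1) the fiber is a punctured line. In case (2) the fiber is aspherical, because $\mathcal A_{\Sigma[W\cup Z]}$ and its localization $\mathcal A_{\Sigma[Z]}$ are. Hence $\mathcal A_\Sigma$ is aspherical.

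For freeness in case (1), add the hyperplanes at $w$ one at a time. Each restriction is $\mathcal A_{\Sigma-w}$, so the addition theorem applies. In case (2), after extension of scalars, $D(\mathcal A_\Sigma)$ is the fiber product of $D(\mathcal A_{\Sigma-W})$ and $D(\mathcal A_{\Sigma[W\cup Z]})$ over $D(\mathcal A_{\Sigma[Z]})$. The second map is a split surjection by Lemma 2.1(2). So the fiber product is graded and projective, hence free. ∎

**Definition 2.4** (Admissible). A signed graph is **admissible** if no minor of its arrangement is the arrangement of one of the following.

- **(X1)** A balanced $4$-cycle.
- **(X2)** A path $u,v,w$ with no loop at $v$, in which each of $u,w$ has a loop or is doubly joined to $v$.
- **(X3)** An unbalanced triangle of single edges, together with at least one loop.
- **(X4)** A triangle $uvw$ whose only double pair is $uv$, with a loop at $w$ and none at $u$.
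- **(X5)** A triangle $uvw$ whose only single pair is $uv$, with a loop at $u$ and none at $w$.
- **(X6)** An unbalanced triangle of single edges and a fourth vertex doubly joined to the other three, with no loops.
- **(X7)** An unbalanced $4$-cycle of single edges, with both diagonals double and a loop at every vertex.

The graph (X7) is the obstruction to freeness found by Torielli and Tsujie [TT20]. Inspection gives Table 1, in which arrangements of rank three are viewed as projective line arrangements.

| Arrangement | Arises from | $\chi(t)/(t-1)$ |
|---|---|---|
| Two pencils in general position, of sizes $(2,2)$, $(2,3)$ or $(3,3)$ | (X1); (X2); (X3) with at most two loops; (X4) with one loop | $t^2-3t+3$, $t^2-4t+5$ or $t^2-5t+8$ |
| Six real lines with three triple points, which form a triangle | (X3) with three loops; (X4) with two loops; (X5) with one loop | $t^2-5t+7$ |
| The cone over $x(x-1)y(y-1)(x+y)(x+y-2)$ | (X5) with two loops | $t^2-6t+10$ |
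| $\mathcal R_{+}$ | (X6) | $(t-2)(t^2-6t+10)$ |
| $\mathcal R_{-}$ | (X7) | $(t-3)(t^2-8t+17)$ |

*Table 1. The excluded minors.*

For the third row, put $x_u-x_v=1$, $x=x_u-x_w$ and $y=x_u+x_w$. The arrangement $\mathcal R_\pm$ consists of the forms
$$\beta_j,\qquad\beta_j+\beta_{j+1},\qquad\beta_j+\beta_{j+1}+\beta_{j+2}+\beta_{j+3}\qquad(j\in\mathbb Z),$$
where $\beta_1,\dots,\beta_4$ is a basis and $\beta_{j+4}=\pm\beta_j$. For (X6), written with the forms $x_i+x_j$ and $x_i\pm x_4$ $(i,j\le3)$, take the basis $x_1+x_4,\ x_2-x_4,\ x_3+x_4,\ -x_1-x_3$. For (X7), put $x_{j+4}=-x_j$ and $\beta_j=x_{j+1}-x_j$.

## 3. From asphericity to admissibility

### 3.1. Fundamental groups of minors

Let $P$ be a flat of codimension two lying on exactly three hyperplanes. Its local subgroup is $G_P\cong F_2\times\mathbb Z$. We write $N_P$ for the commutator subgroup of $G_P$. It is a nonabelian free group.

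**Lemma 3.1.** *Let $\mathcal B$ be a minor of rank $r$ of an aspherical arrangement, and let $G=\pi_1M(\mathcal B)$. There is a surjection $\psi\colon G\to\overline G$ which is injective on first homology and on every subgroup $N_P$, and such that $\overline G$ contains no copy of $\mathbb Z^{r+1}$.*

*Proof.* We make two observations.

First, let $X$ be a flat of an arrangement $\mathcal A$. Take compact deformation retracts of $M(\mathcal A^X)$ and $M(\mathcal A_X)$. For small $\varepsilon$, the map $(x,u)\mapsto x+\varepsilon u$ on their product gives a homomorphism
$$\pi_1M(\mathcal A^X)\times\pi_1M(\mathcal A_X)\to\pi_1M(\mathcal A).\tag{3.1}$$
It is injective on homology. Indeed, the winding numbers about the hyperplanes containing $X$ detect exactly the second factor, and the others detect exactly the first.

Second, an arrangement of rank $q$ admits a homomorphism $\mathbb Z^q\to\pi_1$ that is injective on homology. Take $q$ independent forms $u_i$ of the arrangement and a torus $|u_i|=\varepsilon_i$ with $\varepsilon_1\ll\dots\ll\varepsilon_q$.

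After localizing, we may assume that $\mathcal B=\mathcal A^X$ with $\mathcal A$ aspherical of rank $n$. Let $\psi$ be the restriction of (3.1) to $G$, and let $\overline G$ be its image. Injectivity on homology shows that $\overline G\times\mathbb Z^{n-r}$ embeds in $\pi_1M(\mathcal A)$. The latter has cohomological dimension at most $n$, so $\operatorname{cd}\overline G\le r$.

Now apply both observations to the flat $P$ of $\mathcal B$. They show that $\psi(F_2)\times\mathbb Z\times\mathbb Z^{r-2}$ embeds in $\overline G$. Hence $\operatorname{cd}\psi(F_2)\le1$, and $\psi(F_2)$ is free by Stallings' theorem. Its abelianization has rank two. Since $F_2$ is Hopfian, $\psi$ is injective on $F_2\supseteq N_P$. ∎

To find commuting elements we use two kinds of cones $C$. One is a closed chamber of a real arrangement. The other is a cone $\{\beta_j\in\zeta_j\mathbb R_{\ge0}\text{ for all }j\}$, where the $\beta_j\in\mathcal B$ form a basis, $\zeta_j\in\mathbb C^*$, and every hyperplane meets $C$ in a proper face.

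Put the base point in the relative interior of $C$. Each face $F$ then has a well-defined local subgroup $G_F$, and $G_F\subseteq G_{F'}$ when $F'\subseteq F$. The facet on $\beta_j$ gives a meridian $t_j$. We index a face of codimension two by its two facets.

**Lemma 3.2.** *Suppose that the facets on $\beta_1$ and $\beta_2$ meet in codimension two.*

1. *If their common face lies on no other hyperplane, then $t_1$ and $t_2$ commute.*
2. *If it lies on exactly one other hyperplane $H$, then $\langle t_1,t_2\rangle$ consists of the elements of $G_{12}$ with winding number zero about $H$. In particular it contains $N_{12}$.*
3. *Suppose that three facets meet in a ray lying exactly on $\beta_1,\beta_2,\beta_3,\beta_1+\beta_2,\beta_2+\beta_3$. Then $N_{12}$ commutes with $t_3$ and with $N_{23}$.*

*Proof.* In (1) the local subgroup is abelian.

In (2) the local complement is $\mathbb C^*\times(\mathbb C\setminus\{0,1\})$, with the form of $H$ as first coordinate. The cone projects to a simple arc between the two punctures. So $t_1,t_2$ generate the group of the second factor.

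In (3) the coordinates $\beta_2,\ \beta_1/\beta_2,\ \beta_3/\beta_2$ identify the local subgroup with $\mathbb Z\times F_2\times F_2$. The group $G_{12}$ has cyclic image in the first and third factors, so $N_{12}$ lies in the second. Likewise $N_{23}$ lies in the third, and so does $t_3$. ∎

### 3.2. The excluded minors

The first two cases below are forms of the simple triangle of Falk and Randell [FR86]. The second recovers the type $D$ examples of [Res26]. For other uses of products of free groups in this setting, see [CFR20].

**Theorem 3.3.** *If $\mathcal A_\Sigma$ is aspherical, then $\Sigma$ is admissible.*

*Proof.* Suppose that $\mathcal B$ is a minor from Table 1, of rank $r$. We find $\mathbb Z^{r+1}$ in the group $\overline G$ of Lemma 3.1. Let $z\in G$ be the central element given by scalar rotation. Its homology class is the sum of all the meridians.

*Two pencils.* Here $\mathcal B$ is a generic hyperplane section of a product of two arrangements of rank two. By the Zariski–Lefschetz theorem, $G$ is the product of their groups. So it contains a copy of $\mathbb Z^4$ that injects into homology.

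*Six lines.* Let $\beta_1,\beta_2,\beta_3$ be the lines passing through only one triple point. They meet pairwise in double points. Hence they form a basis, and each other form $\sum a_j\beta_j$ has three nonzero real coefficients.

There are four sign patterns up to a global sign, and only three other forms. After changing the signs of the $\beta_j$, no other form has coefficients of constant sign. Take $\zeta_j=e^{2\pi ij/3}$. A sum $\sum a_jr_j\zeta_j$ with $r_j\ge0$ vanishes only if the numbers $a_jr_j$ are equal, hence all zero. By Lemma 3.2(1), the elements $t_1,t_2,t_3,z$ commute. They are independent in homology.

*Seven lines.* Use the chamber $[0,1]^2$. Let $a,b,a',b'$ be its meridians about $x=0$, $y=0$, $x=1$, $y=1$. The corners $P=(0,0)$ and $P'=(1,1)$ are triple points.

Across the side $x=1$ lies the triangle with vertices $(1,0)$, $(2,0)$ and $P'$. A half turn about this side identifies the local subgroups of the two chambers at $(1,0)$ and at $P'$. The points $(1,0)$ and $(2,0)$ are double points. By Lemma 3.2(1) and (2), $b$ commutes with every element of $G_{P'}$ that has winding number zero about $y=1$.

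By symmetry, $a$ commutes with every element of $G_{P'}$ that has winding number zero about $x=1$, and $a',b'$ commute with $N_P$. Let $c'\in G_{P'}$ be a meridian about $x+y=2$. It commutes with $\langle a,b\rangle\supseteq N_P$. So $N_P$ commutes with $\langle a',b',c'\rangle=G_{P'}$. A nontrivial element of $N_P$, together with $a'$, the center of $G_{P'}$ and $z$, gives $\mathbb Z^4\subseteq\overline G$.

*The arrangements $\mathcal R_\pm$.* Take $\zeta_j=1$ for $\mathcal R_+$ and $\zeta_j=e^{\pi ij/4}$ for $\mathcal R_-$. Any four consecutive $\zeta_j$ lie in an open half-plane, so every hyperplane meets the cone in a face.

Lemma 3.2(3) applies at all four rays. Thus $N_{12}$ commutes with $N_{23}$, $N_{41}$, $t_3$ and $t_4$. It therefore commutes with $N_{34}\subseteq\langle t_3,t_4\rangle$. By symmetry the four groups $N_{j,j+1}$ commute pairwise. They have trivial center and embed in $\overline G$, so their direct product embeds in $\overline G$. Together with $z$ we obtain $\mathbb Z^5$. ∎

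## 4. From admissibility to cores

Throughout this section $\Sigma$ is admissible.

### 4.1. Some properties of admissible graphs

The first and third properties below have counterparts for free arrangements in [TT20].

**Lemma 4.1.**

1. *After any switching, the positive edges form a chordal graph.*
2. *Two nonadjacent vertices cannot force the same missing element.*
3. *There are no four pairwise adjacent vertices $a,b,c,d$ with $ab,cd$ double and $ac,bd$ single.*

*Proof.* (1) A chordless cycle of length at least four contracts to (X1).

(2) A missing edge gives (X1), and a missing loop gives (X2).

(3) Suppose that the cycle $acbd$ can be chosen balanced. Switch so that $ac,bd$ are negative and $ad,bc$ carry positive edges. The positive edges then form (X1).

Otherwise the four vertices induce (X7), except possibly for loops. If some but not all loops are present, we find (X4). If there are no loops, contracting an edge $ab$ gives (X5). ∎

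A **hole** is an induced cycle of length at least three whose edges are single and form an unbalanced cycle. A hole carries no loop, since otherwise it contracts to (X3). By Lemma 4.1(1), every induced cycle of length at least four is a hole.

**Lemma 4.2.** *If $\Sigma$ is connected and has a hole, then $\mathcal A_\Sigma$ is, up to its center, the arrangement of a chordal graph.*

*Proof.* It suffices to find a vertex $v$ with $\Sigma-v$ balanced. After switching, $\mathcal A_\Sigma$ is then graphic, with $x_v$ and $-x_v$ playing the roles of two vertices. The graph is chordal because (X1) is excluded.

Suppose instead that there is a connected admissible graph $\Sigma$ with a hole $C$ such that $\Sigma-v$ is unbalanced for all $v\in C$. Choose one with the fewest vertices. Contracting an edge disjoint from $C$ preserves these properties. Hence
$$\text{the vertices outside }C\text{ are pairwise nonadjacent.}\tag{4.1}$$
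None of them has a loop, since contracting it would put a loop on $C$.

Let $n$ be the length of $C$. Index its coordinates by $j\in\mathbb Z/2n$, so that $x_{j+n}=-x_j$ and its edges are $x_j-x_{j+1}$. For $w\notin C$ put
$$I_w=\{j: x_w-x_j\in\Sigma\}.$$
By Lemma 4.1(1), if two elements of $I_w$ are at distance less than $n$, then $I_w$ contains everything between them.So $I_w$ is an antipodal pair, or all of $\mathbb Z/2n$, or an interval with at most $n+1$ elements. In the first case, contracting an edge at $w$ puts a loop on $C$. In the second, contracting $C$ to a triangle gives (X6). Thus the third case holds.

Say that $w$ **covers** the vertices indexed by the interior points of $I_w$. There are at most $n-1$ of them. For $v\in C$, the graph $\Sigma-v$ is unbalanced exactly when $v$ is covered. A vertex that covers the vertex indexed by $j$ forces the missing edge $x_{j-1}-x_{j+1}$. By Lemma 4.1(2), every vertex of $C$ is covered exactly once.

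If $n\ge4$, no $w$ covers two adjacent vertices, because contracting the edge between them would give a smaller example. If $n=3$, each $w$ covers at most two of the three vertices. In both cases some $w$ covers exactly one vertex $v$.

Replacing $v$ by $w$ gives another hole. It has the same property as $C$, because $\Sigma-w$ contains $C$. Now $v$ lies outside the new hole, and it is adjacent to the vertex that covered a neighbor of $v$ on $C$. This contradicts (4.1) for the new hole. ∎

Contracting an edge in a graph without holes creates no hole. Indeed, the preimage of such a hole would be an unbalanced induced subgraph with no loops and no double pairs. A shortest unbalanced cycle in it would be a hole.

### 4.2. Decomposing an admissible graph

**Lemma 4.3.** *Suppose that $\Sigma$ has no hole and that its vertices are pairwise adjacent. Then $\Sigma$ has a simplicial vertex, or $\mathcal A_\Sigma$ is a core up to switching.*

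*Proof.* Call a vertex *full* if it is doubly joined to all the others.

Suppose first that some full vertex has no loop. By (X5), the ends of a single pair have no loops. If $uv,uv'$ were single and $vv'$ double, contracting the edge $vv'$ that balances the triangle would give (X5). So the single pairs form disjoint cliques. There is at most one such clique by Lemma 4.1(3), and it is balanced because there is no hole. Hence $\mathcal A_\Sigma$ is a core.

Suppose now that every full vertex has a loop. Let $\Delta(u)$ be the set of vertices doubly joined to $u$. Choose $w$ with $|\Delta(w)|$ minimal and, subject to this, without a loop if possible. By Lemma 4.1(3), the sets $\Delta(w)\setminus\{u\}$ and $\Delta(u)\setminus\{w\}$ are comparable for every $u$. So the first is contained in the second.

It follows that every vertex of $\Delta(w)$ is full. As there is no hole, $w$ forces no missing edge. If $w$ forces a missing loop at $u$, then $wu$ is single and $w$ has a loop. The choice of $w$ then gives a vertex $v\in\Delta(u)\setminus\Delta(w)$, and $uvw$ is (X4). So $w$ is simplicial. ∎

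**Lemma 4.4.** *Suppose that $\Sigma$ has no hole and has two nonadjacent vertices. Then there is a closed set $W$, with neighborhood $Z$, such that $W\cup Z$ is not the whole vertex set.*

*Proof.* The underlying graph is chordal. A minimal set $Z$ separating the two vertices is therefore a clique [Dir61]. The components $W_1,W_2$ of $\Sigma-Z$ that contain the two vertices both have neighborhood $Z$.

Suppose that neither is closed. Delete the other components and contract suitable spanning trees. We obtain an admissible graph without holes on $Z\cup\{w_1,w_2\}$. Its only nonadjacent pair is $w_1w_2$, and neither $w_i$ is simplicial.

Suppose that $w_1$, say, has a loop while some vertex of $Z$ has none. Then $w_1$ forces every missing loop on $Z$. By Lemma 4.1(2), $w_2$ forces none of them. So $w_2$ has no loop, and it forces a missing edge $ab$, with $w_2a$ double and $ab$ single. Contracting the loop at $w_1$ turns $w_2ab$ into (X4) or (X5).

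Otherwise each $w_i$ is doubly joined to some $a_i\in Z$ that either has no loop or lies in a single pair within $Z$. By Lemma 4.1(2), the pairs $w_1a_2$ and $w_2a_1$ are single, and $a_1a_2$ is double. There are two cases.

- If $a_1$ has no loop, contract an edge $w_2a_2$. Then $w_1a_1a_2$ becomes (X5).
- If $a_1b$ is single with $b\in Z$, then $w_2b$ is single by Lemma 4.1(2). Contract it. Now $w_1a_1$ and $a_2b$ are double, while $w_1a_2$ and $a_1b$ are single. This contradicts Lemma 4.1(3). ∎

## 5. Posets of patterns

### 5.1. Patterns

Fix $d\in\{1,2\}$. Let $\mathbb D$ be the $T$-plane compactified by its circle of directions. The $2d$ directions in which $T^d$ is real are the **marked points**. Each is positive or negative according to the sign of $T^d$. They cut $\partial\mathbb D$ into $2d$ **sides**.

A **shape** is a disjoint union $B\subseteq\mathbb D$ of closed discs that meets $\partial\mathbb D$ exactly in the marked points. Each disc must contain either one marked point (a **lobe**) or two of the same sign (a **band**). The components of $\mathbb D\setminus B$ are the **white regions**. There is at most one band, and none if $d=1$.

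Fix distinct points $y_1,\dots,y_r\in\mathbb C$. Let $S$ be $\mathbb D$ with the marked points and the $y_i$ removed, and let $\widetilde S$ be its universal cover. Boundaries of shapes must avoid the $y_i$. Isotopies fix $\partial\mathbb D$ and the $y_i$.

**Definition 5.1** (Pattern).

1. Fix further distinct points $b_1,\dots,b_d$, the **roots**. The poset $\mathcal P_d(r)$ consists of the shapes in which the roots are white and are separated by the band, if there is one. They are taken up to isotopy fixing the roots. The order is inclusion of representatives.
2. Let $d=2$. The poset $\mathcal P'(r)$ consists of the isotopy classes of triples $(B,\Omega_1,\Omega_2)$. Here $B$ is a shape, and each $\Omega_\nu$ is a component of the preimage of a white region in $\widetilde S$. If $B$ has a band, the two white regions must differ. The order is given by $B\subseteq B'$ and $\Omega_\nu\supseteq\Omega'_\nu$.

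The elements of these posets are called **patterns**.

The second poset describes two roots that may pass through each other. Each poset has a least element, which has no band and has only empty lobes.

We use standard facts about arcs on surfaces [FM12]. Give $S$ a complete hyperbolic metric of finite area with geodesic sides. For $\mathcal P_d(r)$, remove the roots as well.

Straightening the boundary arcs of a shape gives a closed subset of $\mathbb D$, its **hull**, which depends only on the isotopy class. An empty lobe shrinks to its marked point. A lobe with one $y_i$, or an empty band, shrinks to an arc. Nested shapes have nested hulls. A thin neighborhood of the hull, pinched at the marked points, is isotopic to the shape.

For $\mathcal P'(r)$ we regard $\Omega_\nu$ as a component of the complement of the lifted hull. It is then open and convex in $\widetilde S\subseteq\mathbb H^2$.

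Let $K$ be a finite union of hulls, and let $f$ be a monic polynomial of degree $d$ with no zero on $K$. We call $K$ **level** for $f$ if both of the following hold.

- No component of $K$ contains marked points of both signs.
- There is a continuous branch of $\arg f$ on $K$ that equals $0$ at the positive marked points and $\pi$ at the negative ones.

Every component of $K$ contains a marked point, so this branch is unique.

**Lemma 5.2.**

1. *A hull is level for $f$ if the zeros of $f$ are white and are separated by the band, if there is one.*
2. *A union of hulls is level if the union of any two of them is.*
3. *Let $K$ be level. Fill in the components of $\mathbb D\setminus K$ that miss $\partial\mathbb D$, and thicken the result. This gives a shape in which the zeros of $f$ are white and are separated by the band, if there is one.*

*Proof.* Along each side, $\arg f$ increases by $\pi$. So (1) follows from the argument principle. In (2), the signs and the branches agree on overlaps, and therefore glue.

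In (3), every component of $\mathbb D\setminus K$ is simply connected. The parts of its boundary that lie in $K$ contribute nothing to the change of $\arg f$. So a component with $e$ sides contains exactly $e/2$ zeros. ∎

### 5.2. Joins of patterns

We say that a poset has the **join property** if any three elements that pairwise have upper bounds have a least upper bound. The three elements need not be distinct.

**Theorem 5.3.** *The posets $\mathcal P_1(r)$, $\mathcal P_2(r)$ and $\mathcal P'(r)$ have the join property.*

*Proof.* Let $\xi^1,\xi^2,\xi^3$ have hulls $K^1,K^2,K^3$, with union $K$. Let $\eta^{ij}$ be an upper bound of $\xi^i$ and $\xi^j$.

For $\mathcal P_d(r)$, put $f=\prod_\nu(T-b_\nu)$. The set $K^i\cup K^j$ lies in the hull of $\eta^{ij}$, so it is level. Hence $K$ is level, and Lemma 5.2(3) gives an upper bound. The hull of any upper bound contains $K$ and has simply connected components, so it contains the filled set. Thus our upper bound is the least one.

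For $\mathcal P'(r)$ we must first find positions for the roots.

**Claim 5.4.** *For $\nu=1,2$, the convex set $\Omega^1_\nu\cap\Omega^2_\nu\cap\Omega^3_\nu$ is nonempty.*

Assume the claim. Choose $\tilde b_\nu$ in this set, so that their images $b_1,b_2$ are distinct points of $\mathbb C$. Put $f=(T-b_1)(T-b_2)$.

For given $i,j$, we can move each $\tilde b_\nu$ inside the convex set $\Omega^i_\nu\cap\Omega^j_\nu$ until it lies in the set $\Omega_\nu$ of $\eta^{ij}$. The zeros of $f$ avoid $K^i\cup K^j$ during this motion, and $K^i\cup K^j$ is level at the end. So it was level at the start.

Hence $K$ is level. The shape from Lemma 5.2(3), with the lifted white regions containing $\tilde b_1$ and $\tilde b_2$, is an upper bound. By convexity it does not depend on the choice of the $\tilde b_\nu$. Given any other upper bound, we may choose them in its sets $\Omega_\nu$. So ours is again the least.

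*Proof of Claim 5.4.* Suppose that the intersection is empty for $\nu=1$. Choose a point in each $\Omega_1^i\cap\Omega_1^j$. Apply Helly's theorem to the triangle that these points span and to the finitely many bounding half-planes that do not contain it. We obtain open half-planes $H_i\supseteq\Omega^i_1$ with $H_1\cap H_2\cap H_3=\varnothing$. The boundary $\ell_i$ of $H_i$ is a lift of an arc in $K^i$.

The lines $\ell_i$ cross pairwise. If, say, $\ell_1$ and $\ell_2$ did not cross, then $H_1,H_2$ would be nested or would meet in the strip between the lines. In either case the convex set $H_3$, which meets both, would meet $H_1\cap H_2$.

We now draw two further pictures, one for each $\nu$. Fix an interior point $\tilde o\in\widetilde S$, lying over $o$. Given a pattern, isotope it until $\Omega_\nu$ contains $\tilde o$. The resulting shape is well defined up to isotopy fixing $o$, because a path in $\widetilde S$ with both ends in $\Omega_\nu$ is homotopic into $\Omega_\nu$. This operation preserves inclusion.

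Take the hulls of the resulting shapes for a hyperbolic metric on $S\setminus\{o\}$. This is the $\nu$-th picture. In it, $\ell_i$ is replaced by an embedded line $\ell_i^\nu\subseteq\widetilde S$ with the same ideal endpoints.

The lines $\ell_i^\nu$ and $\ell_j^\nu$ project into one component of the hull of $\eta^{ij}$. This component is simply connected and misses $o$. So a bigon between the two lines would contain no lift of $o$, by the argument principle. That is impossible for geodesics of $S\setminus\{o\}$. Hence the two lines cross exactly once.

Choose an end $e_i$ of $\ell_i$ that lies over a marked point. Let $\kappa^\nu_{ij}$ be the change of $\arg(T-o)$ along the path that runs from $e_i$ along $\ell_i^\nu$ to the crossing, and then along $\ell_j^\nu$ to $e_j$.

If $e_i$ and $e_j$ lie over the same marked point, then $\kappa^\nu_{ij}=0$. Otherwise the path runs through the band of $\eta^{ij}$, and $\kappa^\nu_{ij}=\pm\pi$ according to the side of the band on which $o$ lies. These sides are opposite in the two pictures. In both cases,
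$$\kappa^1_{ij}=-\kappa^2_{ij}.\tag{5.1}$$

On the other hand, $\kappa^\nu_{12}+\kappa^\nu_{23}+\kappa^\nu_{31}$ is the change of $\arg(T-o)$ around the possibly degenerate triangle formed by the three lines. It equals $\pm2\pi n_\nu$, where $n_\nu\ge0$ counts the lifts of $o$ inside the triangle. The sign is the orientation of the triangle. It depends only on the cyclic order of the six endpoints, so it is the same in both pictures. By (5.1), $n_1=n_2=0$.

In the first picture, however, $\tilde o$ lies on the side of each $\ell_i^1$ that corresponds to $H_i$. Since the $H_i$ have empty intersection, these three sides share no arc at infinity. So they intersect in the triangle, and $n_1\ge1$. This contradiction proves the claim and the theorem. ∎

A **one-sided** pattern poset is the subposet in which all discs of one chosen sign are empty lobes. It is a lower set, and it is closed under the joins constructed above. So it has the join property. Finite products of posets with the join property also have it.

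## 6. From patterns to asphericity

We use the following criterion of Haettel [Hae21, Hae22]; see also [Hua24] for this formulation. A poset is **bowtie free** if $x_1,x_2\le y_1,y_2$ implies $x_1,x_2\le z\le y_1,y_2$ for some $z$. It is **upward flag** if any three elements that pairwise have upper bounds have a common upper bound. **Downward flag** is the dual notion.

**Theorem 6.1** (Haettel). *Let $\mathcal N$ be a poset whose maximal chains all have the same finite length, and whose order complex is simply connected. Suppose that every $\mathcal N_{\ge x}$ is bowtie free and upward flag, and that every $\mathcal N_{\le x}$ is bowtie free and downward flag. Then the order complex is contractible.*

A poset with the join property is bowtie free and upward flag.

### 6.1. Constructing a poset from a core

Fix $\mathcal C=\mathcal C(k,m,\Lambda)$. For $m=1$ this is the arrangement of $K_{k+2}$, or of $K_{k+2}$ minus an edge, and both graphs are chordal. So assume $m\ge2$. Put
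$$\overline E=\{(y,c): 1-c_1^2=2-c_2^2=\dots=m-c_m^2\},\qquad E=\overline E\cap M(\mathcal C).$$
Write $s$ for the common value $j-c_j^2$. At most one $c_j$ vanishes at any point of $\overline E$, so $\overline E$ is smooth.

**Lemma 6.2.** *The space $M(\mathcal C)\times\mathbb C$ is a fiber bundle with fiber $E$ over the space of $m$ distinct ordered points in $\mathbb C$.*

*Proof.* Send $(y,c,s)$ to $\zeta=(s+c_j^2)_j$. The fiber over $(1,\dots,m)$ is $E$.

Fix $\zeta^0$. For $\zeta$ near $\zeta^0$, bump functions give a continuous family of homeomorphisms $\phi$ of $\mathbb C$ with $\phi(\zeta^0_j)=\zeta_j$, such that $\phi-\mathrm{id}$ has Lipschitz constant less than $1/2$. Replace $s$ by $\phi(s)$, and replace each coordinate $u$ of $(y,c)$ by
$$u\sqrt{\frac{\phi(s+u^2)-\phi(s)}{u^2}}.$$
Here we take the principal square root and send $0$ to $0$. For fixed $s$ this is an odd homeomorphism of the $u$-plane, so it preserves $M(\mathcal C)$. It gives a local trivialization. ∎

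It remains to show that $E$ is aspherical. Define $z\colon\overline E\to\mathbb C^{k+1}$ by
$$z_0=s,\qquad z_i=s+y_i^2.$$
This is a branched covering. Each hyperplane of $\mathcal C$ that meets $\overline E$ does so over a hyperplane $z_i=z_{i'}$ or $z_i=j$, where $0\le i,i'\le k$ and $j\in[m]$. We call these hyperplanes of $\mathbb C^{k+1}$ the **walls**.

Order $[m]$ by placing each even number below its odd neighbors. Give $Q=[m]^{k+1}$ the product order. For $0<t<1$, cut $\mathbb R$ between each $j$ and $j+1$ in $[m]$, at distance $t$ from the even one. This leaves open intervals $J_j(t)\ni j$. For $v\in Q$ put
$$O_v=\{x\in\mathbb R^{k+1}:\text{there is a }t\text{ with }x_i\in J_{v_i}(t)\text{ for all }i\}.$$

These open convex sets cover $\mathbb R^{k+1}$. An intersection $O_\sigma=\bigcap_{v\in\sigma}O_v$ is nonempty exactly when $\sigma$ is a chain. It then contains the relative interior of the simplex spanned by $\sigma$, and in particular the barycenter $x_\sigma$. The definition also shows that
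$$\text{a wall that meets }O_\sigma\text{ contains every element of }\sigma.\tag{6.1}$$
Let $E_\sigma=\{e\in E:\operatorname{Re}z(e)\in O_\sigma\}$.

**Lemma 6.3.** *The components of $E_\sigma$ correspond to the points $\bar x\in\overline E$ over $x_\sigma$. The inclusion of the component $E(\bar x)$ into $M(\mathcal C_{\bar x})$ is a homotopy equivalence. In particular, $E(\bar x)$ is aspherical and its fundamental group embeds in $\pi_1E$.*

*Proof.* By (6.1), the linear contraction of $O_\sigma+i\mathbb R^{k+1}$ to $x_\sigma$ preserves incidence with the walls until its last moment. During the contraction, each of $y_i^2$ and $c_j^2$ is either rescaled or never zero. So the contraction lifts to $\overline E$, and it preserves $E$ until the last moment. Let $E(\bar x)$ be the set of points of $E_\sigma$ that flow to $\bar x$.

Group the points $y_i,\pm c_j$ into **clusters** according to their positions at $\bar x$. Then $\mathcal C_{\bar x}$ is a product of graphic arrangements, one for each cluster. Each graph is complete, except that the edge between $c_j$ and $-c_j$ is missing when $j\notin\Lambda$. These graphs are chordal, so $M(\mathcal C_{\bar x})$ is aspherical.

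The $y_i$ and one of the $c_j$ are local coordinates on $\overline E$; we use the vanishing $c_j$ if there is one. Replace $y_i$ by $y_i\mp c_j$ when $y_i$ lies in the cluster of $\pm c_j\ne0$. This identifies a neighborhood of $\bar x$ with a ball $U$ in the space of the product arrangement. So $U\cap E\to M(\mathcal C_{\bar x})$ is a homotopy equivalence.

This map factors through $E(\bar x)$, and every compact subset of $E(\bar x)$ flows into $U$. The assertions follow. ∎

Let $\widetilde E_\sigma$ be the preimage of $E_\sigma$ in the universal cover $\widetilde E$. By Lemma 6.3, its components are contractible. By the nerve theorem, $\widetilde E$ is homotopy equivalent to the complex $\mathcal N$ that has one simplex for each component of each $\widetilde E_\sigma$. In particular, $\mathcal N$ is simply connected. We orient its edges by the order of $Q$.

### 6.2. The local structure of the nerve

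**Lemma 6.4.** *Two vertices of $\mathcal N$ are joined by at most one edge.*

*Proof.* Let $v<w$ in $Q$. Lift the segment $[v,w]$ to $\overline E$, with ends $\bar v,\bar w$ and midpoint $\bar x$.

Along the segment, $y_i^2$ and $c_j^2$ are affine functions. By (6.1), each of them vanishes either identically or nowhere in the interior. So the lift is determined by its ends, and a hyperplane of $\mathcal C$ contains $\bar x$ exactly when it contains both ends. That is,
$$E(\bar v)\cap E(\bar w)=E(\bar x),\qquad\mathcal C_{\bar v}\cap\mathcal C_{\bar w}=\mathcal C_{\bar x}.$$
Let $G_v,G_w,G_x\subseteq\pi_1E$ be the groups of these three components. We must show that $G_v\cap G_w=G_x$.

Under the map to $\pi_1M(\mathcal C_{\bar v})$, the group $G_v$ embeds, and $G_w$ maps into the local subgroup at $\bar w$. That local subgroup embeds in $\pi_1M(\mathcal C_{\bar x})$. Hence $G_v\cap G_w$ embeds in $\pi_1M(\mathcal C_{\bar x})$. Its subgroup $G_x$ already surjects onto this group, so the two are equal. ∎

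**Lemma 6.5.** *For each vertex $\xi$ of $\mathcal N$ there are finite products $\mathcal P^+$ and $\mathcal P^-$ of pattern posets, possibly one-sided, with the following property. The simplices containing $\xi$ correspond, compatibly with faces, to the pairs consisting of a chain in $\mathcal P^+$ and a chain in $\mathcal P^-$, each starting at the least element. The first chain lists the vertices from $\xi$ upward, and the second lists those from $\xi$ downward.*

*Proof.* Let $\xi$ lie over $E(\bar v)$, where $\bar v$ lies over $v\in Q$. At $\bar v$ we have $c_{v_0}=0$ and $y_i=\pm c_{v_i}$. The clusters are therefore of two kinds.

- For $j\ne v_0$ there are clusters at $c_j$ and at $-c_j$. Each is a configuration of points $z_i-j$ together with the root $0$. Put $f(T)=T$, and assign to the cluster a poset $\mathcal P_1(r)$.
- For $j=v_0$ there is one cluster, at $0$. It is a configuration of points $y_i$ together with the roots $\pm c_j$. Put $f(T)=T^2-c_j^2$. Assign to the cluster $\mathcal P_2(r)$ if $j\in\Lambda$, and $\mathcal P'(r)$ otherwise.

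Here $r$ is the number of $y_i$ in the cluster. In both cases $f$ takes the value $z_i-j$ at the $i$-th point. In the second case its critical value is $z_0-j$.

Let $\mathcal P^+$ be the product over the clusters with $j$ even, and $\mathcal P^-$ the product over those with $j$ odd. For $j=1$ we require the negative discs to be empty lobes, and for $j=m$ the positive ones.

By Lemma 6.3, $G=\pi_1E(\bar v)$ is the product of the fundamental groups of these configuration spaces. Each factor acts on the corresponding poset. For $\mathcal P_d(r)$ it is the pure mapping class group of the disc with its points and roots. For $\mathcal P'(r)$ an element of the group is a pure mapping class of $S$ together with two lifts to $\widetilde S$, one for each root.

*From simplices to chains.* Let $\sigma\ni v$ be a chain. Contraction toward $v$ preserves $O_\sigma$. So to study $E_\sigma\cap E(\bar v)$ we may work close to $\bar v$.

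Given a point $e\in E_\sigma$ there and $u\in\sigma$, choose a parameter $t$ that shows $\operatorname{Re}z(e)\in O_u$. The possible $t$ form an interval. Put $\tau=t$ for even $j$ and $\tau=1-t$ for odd $j$. In each cluster take the shape
$$\overline{f^{-1}\{\zeta:|\operatorname{Re}\zeta|\ge\tau,\ |\operatorname{Im}\zeta|\le1/\tau\}}.\tag{6.2}$$
For $j=1$ or $j=m$, keep $\tau=1$ in the half-strip on the side that has no cut. A band appears exactly when the critical value lies in one of the two half-strips.

A lift of $e$ to $\xi$ transports these shapes to a base configuration. For $\mathcal P'(r)$ it also transports the two roots to points of $\widetilde S$, and these select $\Omega_1$ and $\Omega_2$. The elements $u\ge v$ give a chain in $\mathcal P^+$, and the elements $u\le v$ give a chain in $\mathcal P^-$.

The result is locally constant. So we have a $G$-equivariant map from the simplices containing $\xi$ to the pairs of chains, and it is compatible with faces. We check that it is bijective on orbits and preserves stabilizers.

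*Orbits.* The orbits of simplices are indexed by the pairs $(\sigma,\bar x)$ with $E(\bar x)\subseteq E(\bar v)$.

Represent a chain of patterns by nested shapes whose boundaries meet only at marked points. These boundaries cut the plane into discs, which we call **zones**. The orbit of the chain is determined by its bands and by the zone in which each point and each root lies. This is the change of coordinates principle [FM12]. For $\mathcal P'(r)$, note in addition that the largest pattern determines all the lifts $\Omega_\nu$, and that its lifts are permuted transitively by pairs of deck transformations.

For the shapes (6.2), the nested half-strips cut the $\zeta$-plane into simply connected pieces. The zones are the components of their preimages. The piece containing the critical value has connected preimage, and the preimage of every other piece has $\deg f$ components.

Now $\sigma$ records the piece that contains each $z_i-j$, including the critical value. The point $\bar x$ records, in addition, a choice of square root for each point and root of the quadratic cluster whose piece does not contain the critical value. Together these data say exactly where the bands are and in which zone each point and root lies. So the orbits correspond.

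*Stabilizers.* Two points coincide at $\bar x$ exactly when they lie in the same zone. By Lemma 6.3, the stabilizer $\pi_1E(\bar x)$ of a simplex therefore consists of the loops in which every point and root stays in its zone.

The stabilizer of the corresponding pair of chains is the same group. Indeed, a mapping class that fixes each of a set of disjoint arcs up to isotopy is represented by a homeomorphism fixing all of them [FM12]. For $\mathcal P'(r)$, note also that the deck transformations preserving $\Omega_\nu$ are given by the loops in the underlying white region. ∎

*Proof of Theorem 1.4.* By Lemma 6.5, any two consecutive oriented edges of $\mathcal N$ lie in a triangle. So the oriented edges define a partial order on the vertices.

By Lemmas 6.4 and 6.5, $\mathcal N_{\ge\xi}$ is isomorphic to $\mathcal P^+$, and $\mathcal N_{\le\xi}$ is isomorphic to the opposite of $\mathcal P^-$. Moreover, every chain of vertices spans exactly one simplex. Thus $\mathcal N$ is the order complex of this poset. Its maximal chains have $k+2$ elements, as those of $Q$ do.

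Theorems 5.3 and 6.1 show that $\mathcal N$ is contractible. So $E$ is aspherical, and by Lemma 6.2 so is $M(\mathcal C)$. ∎

### 6.3. Equivalence of asphericity and hereditary freeness

**Lemma 6.6.** *Every core is free.*

*Proof.* Suppose that $\Lambda=[m]$. Each vertex in the order $c_1,\dots,c_m,y_1,\dots,y_k$ is simplicial when it is added. So the core is free, with exponents
$$1,3,\dots,2m-3,\quad 2m-1,2m,\dots,2m+k-1.$$

For $j\in\Lambda$, the restriction to $c_j=0$ does not depend on $\Lambda$, because it has a loop at every vertex. The same ordering shows that it is free, and its exponents are those above with $2m+k-1$ omitted. By the deletion theorem [OT92, Theorem 4.51], we may remove the loops one at a time. ∎

*Proof of Theorem 1.3.* Write $\mathcal A=\mathcal A_\Sigma$. Theorem 3.3 gives (1)⇒(4). All minors of a hereditarily free arrangement are free, which gives (2)⇒(3). Table 1 gives (3)⇒(4).

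Assume (4). We show that $\mathcal A_\Sigma$ is aspherical and free, by induction on the number of vertices.

If $\Sigma$ is disconnected, then $\mathcal A_\Sigma$ is a product. If $\Sigma$ is connected and has a hole, apply Lemma 4.2 and Theorem 1.1. If $\Sigma$ has no hole, Lemmas 4.3 and 4.4 leave two possibilities. Either Lemma 2.3 applies with smaller admissible graphs, or $\mathcal A_\Sigma$ is a core. In the latter case apply Theorem 1.4 and Lemma 6.6.

This proves (1). Every restriction of $\mathcal A_\Sigma$ is again the arrangement of an admissible signed graph, so it also proves (2). ∎

## 7. Applications

### 7.1. Restrictions and intersection lattices

Condition (3) of Theorem 1.3 concerns only intervals of the intersection lattice, and condition (2) passes to restrictions. This gives the following.

**Corollary 7.1.** *Among Weyl subarrangements of classical type, asphericity is determined by the intersection lattice. If such an arrangement is aspherical, then it and all of its restrictions are free and aspherical.*

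So the phenomenon claimed in [AMR18] does not occur in any classical type.

### 7.2. Ideal subarrangements

In types $A$, $B$ and $C$, every ideal subarrangement is supersolvable, hence aspherical [AR19, §3]. It remains to treat type $D_n$. Its positive roots are $e_i\pm e_j$ for $1\le i<j\le n$. For a lower ideal $I$, put
$$U=\{i<n: e_i-e_n\in I\text{ and }e_i+e_n\in I\}.$$
This is a final segment of $[n-1]$. Let $R$ be the set of pairs $\{i,j\}\subseteq U$ with $e_i+e_j\notin I$. Let $\mathcal D$ be the arrangement of the ten roots of height at most three in type $D_4$.

**Theorem 7.2.** *For an ideal $I$ of type $D_n$, the following are equivalent.*

1. *$\mathcal A_I$ is aspherical.*
2. *No localization of $\mathcal A_I$ is isomorphic to $\mathcal D$.*
3. *$R$ consists of all the pairs in some initial segment of $U$.*

*Proof.* The root $e_i+e_j$ with $i<j<n$ lies above both of $e_i\pm e_n$. So it can belong to $I$ only if $i,j\in U$. The ideal property now shows that the vertices of $[n-1]\setminus U$ are simplicial when removed in increasing order.

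On $U\cup\{n\}$ all positive edges are present, there are no loops, and the single pairs are those in $R$. If (3) holds, this subgraph gives a core. So (3)⇒(1), by Theorem 1.4 and Lemmas 2.3 and 6.6.

The graph of $\mathcal D$ has four vertices and no loops. Its pairs $12$ and $13$ are single, and its other pairs are double. Contracting the positive edge $23$ gives (X5). So (1)⇒(2).

The set $R$ is closed under decreasing indices within $U$. It therefore forms a connected graph on an initial segment of $U$. If this graph is not complete, it has an induced path on three vertices. Together with the vertex $n$, that path gives a localization isomorphic to $\mathcal D$. So (2)⇒(3). ∎

**Corollary 7.3.** *Put $b_u=\frac{u+1}{n}\binom{2n-2-u}{n-1}$. The number of ideals of type $D_n$ whose arrangement is aspherical is*
$$b_0+\sum_{u=1}^{n-1}(u^2+2)\,b_u.$$
*Their proportion among all ideals is at most $39/(3n-2)$.*

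*Proof.* Let $t^\pm$ be the number of roots $e_i\pm e_n$ in $I$. Put $u=\max(t^+,t^-)$ and $t=\min(t^+,t^-)=|U|$.

The roots $e_i-e_j\in I$ with $j<n$ form an arbitrary ideal of type $A_{n-2}$ in which the last $u$ vertices are a clique. By the ballot formula there are $b_u$ such ideals. By Theorem 7.2 there are $\max(t,1)$ choices for $R$. Summing over the pairs $(t^+,t^-)$ with maximum $u$ gives $1$ for $u=0$, and $u^2+2$ for $u\ge1$. This proves the formula.

We have $b_u\le(u+1)2^{-u}b_0$ and
$$1+\sum_{u\ge1}(u^2+2)(u+1)2^{-u}=39.$$
The total number of ideals is the Catalan number of type $D_n$, which is $(3n-2)b_0$. ∎

Thus $49$ of the $50$ ideal subarrangements of type $D_4$ are aspherical, and $172$ of the $182$ of type $D_5$. For large $n$ almost none are, although all of them are MAT-free.

Theorem 1.3 gives necessary conditions in the exceptional types, through their localizations of classical type. Our proof of sufficiency uses configurations of points in the plane, so it does not extend to them directly.

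**Question 7.4.** *Is a Weyl subarrangement of type $E$ or $F$ aspherical if and only if it is hereditarily free?*
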